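\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\A}{\mathcal{A}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\title{Telling Men from Mice in Linear Time: Decision and Approximation
Algorithms for Sorting by Symmetric Reversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A reversal on a chromosome is symmetric if the reversed segment begins and
ends with oppositely oriented copies of one repeat. The problem {\em SSR} asks
whether such reversals can turn one chromosome into another, and {\em SMSR}
asks for a shortest way to do so. Tong {\em et al.} gave an $O(n^2)$ time
algorithm for SSR, proved that SMSR is NP-hard, and asked for approximation
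algorithms. We obtain the following results for chromosomes of length $n$ at
distance $d$.
\begin{enumerate}
\item SSR is solvable in optimal $O(n)$ time for arbitrary duplication
numbers. The algorithm computes a complete invariant of each chromosome
separately. This also repairs the earlier criterion, which can fail when an
adjacency is repeated.
\item SMSR has a $(\ln 4+\varepsilon)$-approximation, and an exact
$2^{d/2}n^{O(1)}$ time algorithm, when the duplication number is 2. The same
holds for every duplication number if consecutive repeats are separated by
genes. Both cases are APX-hard.
\item On unrestricted inputs, SMSR has a randomized $O(\log n)$-approximation,
and a deterministic $O(q)$-approximation for duplication number $q$. Up to
constant factors, it is exactly as hard to approximate as the ordinary
reversal distance of signed strings.
\end{enumerate}
\end{abstract}

\section{Introduction}

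Sorting by reversals is well understood when every gene is signed and occurs
once. Hannenhalli and Pevzner found a formula for the distance and a
polynomial time algorithm \cite{HP}. Bader {\em et al.} computed the distance
in linear time \cite{BMY}, and Dudek {\em et al.} computed a shortest sorting
sequence in $O(n\log^2n/\log\log n)$ time \cite{DGS}. With duplicated symbols,
the distance is within a constant factor of the size of a minimum common
string partition. The best general approximation ratio known to us for that
problem is $O(\log n\log^*n)$, which comes from the work of Cormode and
Muthukrishnan \cite{CM}. Kolman and Wale\'n obtained the ratio $O(q)$ when no
symbol occurs more than $q$ times \cite{KW}.

Reversals observed in real genomes often have inverted repeats at their ends.
This led Tong {\em et al.} \cite{Tong} to the model of symmetric reversals.
They gave $O(n^2)$ time algorithms for the decision problem SSR and for a
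``2-balanced'' case of the optimization problem SMSR. They proved SMSR NP-hard
at duplication number 2, by a reduction from the Steiner tree problem on
circle graphs, and left its approximation open. An unsigned variant was later
studied by Lai {\em et al.} \cite{Lai}. Related transformations of Euler tours
go back to Kotzig \cite{Kotzig} and Pevzner \cite{Pevzner}. In their settings
any two tours can be transformed into each other, which is false in the
present model.

In this paper, we solve SSR in $O(n)$ time. We show that certain repeats can
never be used, that their copies can be numbered canonically, and that after
this numbering the multiset of adjacencies decides the question. We then give
approximation algorithms for SMSR. The ratio is $\ln4+\varepsilon<1.39$ on a
class containing all chromosomes of duplication number 2, and we rule out an
approximation scheme for that class unless $\mathrm{P}=\mathrm{NP}$. For
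arbitrary chromosomes the expected ratio is $O(\log n)$. On the way we obtain
the same expected ratio for the signed minimum common string partition
problem, and a nearly linear time algorithm for the 2-balanced case.

All of these algorithms for SSR and SMSR rest on an exact distance formula. We
take from \cite{Tong} the invariance of adjacencies, the alternative-cycle
graph and its black and white colors. The role of Steiner trees is visible in
their hardness proof, for the instances constructed there. Our formula turns
it into a reduction in the other direction, for every duplication number.

Section 2 fixes the notation, and Section 3 proves the distance formula.
Section 4 contains the decision algorithm. Sections 5 and 6 treat SMSR, first
in the two special cases and then in general. The hardness results are in
Section 7, and Section 8 lists some open questions.

\section{Preliminaries}

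A {\em chromosome} is a string $\pi=[x_1,\dots,x_n]$ of signed letters, and
$|x_i|$ is the letter of $x_i$. We do not need separate alphabets for genes
and repeats: a gene is a letter that occurs once. The inverted pair that
flanks every chromosome in \cite{Tong} is allowed, and is treated as any other
repeat. The {\em duplication number} $dp[\pi]$ is the largest number of
occurrences of a letter. Two strings are {\em related} if each letter occurs
equally often in both, regardless of signs. Letters are integers bounded by a
polynomial in $n$, and running times refer to the word RAM.

For a string $W$, let $-W$ be $W$ read backwards with all signs changed. For
$i\le j$, the {\em reversal} $\rho(i,j)$ replaces $W=[x_i,\dots,x_j]$ by $-W$.
It is {\em symmetric} if $x_i=-x_j$. A {\em scenario} is a sequence of
symmetric reversals, and $d(\pi,\tau)$ is the least length of a scenario from
$\pi$ to $\tau$, or $\infty$ if there is none.

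\begin{definition}
Given related chromosomes $\pi$ and $\tau$, the problem \textbf{SSR} is to
decide whether $d(\pi,\tau)<\infty$. The problem \textbf{SMSR} is to find a
shortest scenario from $\pi$ to $\tau$ when one exists.
\end{definition}

Add two fixed, distinct end markers $x_0$ and $x_{n+1}$. The
{\em adjacencies} of $\pi$ are the pairs $\langle x_i,x_{i+1}\rangle$,
$0\le i\le n$, where $\langle x,y\rangle$ is identified with
$\langle-y,-x\rangle$. They form a multiset $\A[\pi]$.

Give each position $1\le i\le n$ a left node $l_i$ and a right node $r_i$. If
$x_i=+a$, they are labeled $a^h$ (head) and $a^t$ (tail), respectively. If
$x_i=-a$, the labels are exchanged. Two further nodes $r_0$ and $l_{n+1}$
stand for the markers. The {\em green} edges $r_il_{i+1}$ represent the
adjacencies.

A {\em tour} of $\pi$ is a perfect matching $N$ on $l_1,r_1,\dots,l_n,r_n$
such that each edge joins a head to a tail of the same letter, and $N$
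together with the green edges forms one path through all nodes. Walk along
this path from $r_0$. For an edge of $N$ with letter $a$, write $+a$ if it is
traversed from head to tail, and $-a$ otherwise. We say that $N$ {\em spells}
the resulting string. Throughout, $M=\{l_ir_i:1\le i\le n\}$ is the tour that
reads $\pi$ in its given order.

Let $ht$ and $h't'$ be edges of a tour with heads $h,h'$, and suppose they are
spelled as $+a$ and $-a$. A {\em switch} replaces them by $ht'$ and $h't$. The
result is a tour in which the part between the two edges is traversed
backwards. So switches are exactly the symmetric reversals of the spelled
string. Let $\dist(M,N)$ be the least number of switches that turn $M$ into
$N$.

\begin{lemma}\label{tours}
A tour of $\pi$ spelling $\tau$ exists if and only if $\A[\pi]=\A[\tau]$. This
can be tested, and such a tour found, in $O(n)$ time. Moreover,
\[
d(\pi,\tau)=\min\{\dist(M,N): N\text{ is a tour spelling }\tau\}.
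\]
\end{lemma}
\begin{proof}
A tour uses each green edge once, so it spells a string with adjacencies
$\A[\pi]$. Conversely, assign the adjacencies of $\tau$ bijectively to green
edges, end to end and respecting labels. Each occurrence in $\tau$ then joins
two nodes, and these pairs form a tour spelling $\tau$. Radix sort finds an
assignment if there is one. The formula follows from the correspondence
between switches and symmetric reversals.
\end{proof}

For a tour $N$, the multigraph $M\cup N$ is the alternative-cycle graph of
\cite{Tong}. We call its cycles the {\em cycles of $N$}, and identify each
with the set of positions of its $M$-edges. All these positions carry the same
letter. A cycle is {\em long} if it has at least two positions. Put
\[
\delta(N)=n-(\text{number of cycles})=\sum_{C}(|C|-1).
\]
If we direct $M$ from heads to tails and $N$ from tails to heads, these are
the cycles of a permutation, and a switch in $M$ multiplies it by a
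transposition. Hence a switch splits a cycle in two if both edges lie on it,
and merges two cycles otherwise.

Two sets of positions {\em cross} if there are $i<j<k<l$ with $i,k$ in one set
and $j,l$ in the other. They {\em touch} if they cross or intersect. The
{\em components} of a family of nonempty sets are the connected components of
its touching graph. A set is {\em black} if it contains positions $i,j$ with
$x_i=-x_j$. A component is black if one of its members is black, and
{\em white} otherwise.

It helps to place the positions on a circle. Removing a nonempty set $Z$
leaves the {\em arcs} of $Z$, and a set does not touch $Z$ exactly when it
lies in one arc of $Z$.

\begin{lemma}\label{union}
(a) If the unions of two connected families touch, then a member of one
touches a member of the other.
(b) Suppose each set of a family consists of positions of a single letter.
Replacing two intersecting members by their union changes neither the grouping
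into components nor their colors.
\end{lemma}
\begin{proof}
Let $B$ and $B'$ touch, and let $Z$ touch neither. Each of $B,B'$ lies in one
arc of $Z$. The arc is the same, since sets in different arcs do not touch. So
$Z$ does not touch $B\cup B'$. Adding members one at a time, first in one
family and then in the other, proves (a). For (b) it remains to note that two
intersecting sets, each of constant sign, have a union of constant sign.
\end{proof}

\begin{lemma}\label{invariant}
Partition the occurrences in $\pi$ into classes. Perform a symmetric reversal
$\rho(i,j)$ with $i,j$ in one class, and let each occurrence keep its class.
Then the components of the partition and their colors do not change. Each
component not containing $i$ lies entirely inside or entirely outside the
reversed segment.
\end{lemma}
\begin{proof}
Let $K$ be the component containing $i$ and $j$, and let $Z$ be its union. By
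Lemma~\ref{union}(a), any other component $K'$ lies in one arc of $Z$. This
arc is either mirrored, with all signs changed, or left alone. So $K'$ stays
connected, keeps its color, and still does not touch $Z$. Two components other
than $K$ do not begin to touch either: they are mirrored together, or both
left alone, or lie on opposite sides of $\{i,j\}$. Thus each $K'\ne K$ remains
a component. The same argument for the inverse reversal shows that $K$ does
not split. The class of $i$ is black both before and after.
\end{proof}

We use the theorem of Hannenhalli and Pevzner in the following form.

\begin{theorem}[\cite{HP}]\label{hp}
If every long cycle of $N$ lies in a black component of the family of cycles,
then $\dist(M,N)=\delta(N)$, and the switches can be found in polynomial time.
\end{theorem}

Here is the translation. Number and orient the green edges along the path of
$N$. Reading them along the path of $M$ gives a signed permutation with fixed
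first and last elements, whose breakpoint graph is $M\cup N$. A cycle is
oriented in the sense of \cite{HP} if one of its $N$-edges joins two left
nodes or two right nodes, that is, if it is black. By Lemma~\ref{union}(a),
two cycles cross exactly when two of their $N$-edges interleave. The
hypothesis therefore says that there is no unoriented component. In that case
\cite{HP} sorts the permutation by $\delta(N)$ reversals, each of which splits
a cycle. A reversal splits a cycle only if it acts on two $M$-edges that the
cycle traverses in opposite directions. These edges carry the same letter with
opposite signs, so the reversal is a switch.

\section{A Distance Formula for Symmetric Reversals}

In this section the target tour $N$ is fixed. A long cycle in a white
component cannot be split until other cycles have been merged. We show that
the merges can be chosen in advance, by looking at $\pi$ and $N$ only.

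A {\em link} is a set of two positions of $\pi$ with the same letter. A set
$L$ of links is {\em sufficient} for $N$ if, in the family consisting of $L$
and the cycles of $N$, every long cycle lies in a black component. Let
$\lambda(N)$ be the least size of a sufficient set, or $\infty$ if there is
none.

\begin{lemma}\label{lower}
From $s$ switches turning $M$ into $N$, one can compute in polynomial time a
sufficient set $L$ with $\delta(N)+2|L|\le s$.
\end{lemma}
\begin{proof}
Let $M=M_0,\dots,M_s=N$ be the tours. If $m$ of the switches merge two cycles
of the current graph $M_k\cup N$, then $s-m$ split one, so $s=\delta(N)+2m$.

We maintain a partition of the nodes, starting with the cycles of $M\cup N$.
Whenever a switch acts on edges in two different classes, we unite these
classes and add to $L$ a link with one position of $\pi$ from each. By
induction, each class has a single letter, and each edge of $M_k\cup N$ lies
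in a class. A union therefore happens only at a merge, and $|L|\le m$.

Every switch acts within one class of the final partition. A long cycle of $N$
has an $M$-edge that is not in $N$. When this edge is switched, its class is
black. By Lemma~\ref{invariant}, this class lies in a black component of the
final partition already in $\pi$. That partition arises from the cycles and
$L$ by uniting intersecting sets, so $L$ is sufficient by
Lemma~\ref{union}(b).
\end{proof}

For the converse, we cannot simply perform the merges first, because the two
ends of a link may have equal signs. Instead we pay for each link by making
the chromosome longer.

\begin{lemma}\label{upper}
From a sufficient set $L$, one can compute in polynomial time at most
$\delta(N)+2|L|$ switches turning $M$ into $N$.
\end{lemma}
\begin{proof}
We use induction on $|L|$, over all chromosomes and tours. The case
$L=\emptyset$ is Theorem~\ref{hp}. Otherwise pick $\{i,j\}\in L$ and put
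$L'=L\setminus\{\{i,j\}\}$. If this link lies in a white component, or is
contained in a cycle, then $L'$ is sufficient and we are done. So assume that
it lies in a black component, and that $i\in C_1$ and $j\in C_2$ for different
cycles $C_1,C_2$.

Let $h_1t_1$ and $h_2t_2$ be the $M$-edges at $i$ and $j$, with heads
$h_1,h_2$. Let $g_1t_1$ and $g_2t_2$ be the $N$-edges at their tails. Form
$\pi'$ by writing each of $x_i$ and $x_j$ twice. In terms of nodes, $h_kt_k$
becomes a path $h_k,t'_k,h'_k,t_k$ whose middle edge is green and whose other
edges belong to the initial tour $M'$ of $\pi'$. We regard $h_kt'_k$ as the
old occurrence and $h'_kt_k$ as a new one. Define
\[
N'=\bigl(N\setminus\{g_1t_1,\,g_2t_2\}\bigr)\cup
\{g_1t'_2,\ h'_2t_1,\ g_2t'_1,\ h'_1t_2\}.
\]
This is a tour of $\pi'$: in the path of $N$, the edge $g_1t_1$ is subdivided
into $g_1,t'_2,h'_2,t_1$, and $g_2t_2$ into $g_2,t'_1,h'_1,t_2$.

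The cycles of $N'$ are those of $N$, except that $C_1$ and $C_2$ have become
one cycle $C_1\cup C_2$, and the two new occurrences form a cycle $D$ with
nodes $h'_1,t_1,h'_2,t_2$. Hence $\delta(N')=\delta(N)+2$.

We claim that $L'$ is sufficient for $N'$. By Lemma~\ref{union}(b),
$C_1\cup C_2$ and all other old long cycles lie in black components. If
$x_i=-x_j$, then $D$ is itself black. If $x_i=x_j$, the new occurrences both
directly follow, or both directly precede, the old ones. Then $D$ crosses
$C_1\cup C_2$. This proves the claim, so by induction
$\delta(N')+2|L'|=\delta(N)+2|L|$ switches suffice to turn $M'$ into $N'$.

Finally, project any tour of $\pi'$ to a tour of $\pi$, by replacing each
maximal path made of tour edges and new green edges by a single edge. This
sends $M'$ to $M$ and $N'$ to $N$. Each new green edge joins a tail to a head
of the same letter, so each such path spells a run of equal signed letters. A
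switch therefore acts on two different paths, traversed in opposite
directions, and exchanges their tail ends. It projects to a switch.
\end{proof}

The two lemmas give the formula.

\begin{theorem}\label{formula}
For every tour $N$, $\dist(M,N)=\delta(N)+2\lambda(N)$.
\end{theorem}

\section{An $O(n)$ Decision Algorithm for the General Case}

There may be exponentially many tours spelling $\tau$, and it is not enough to
test an arbitrary one. For example, let $\pi=\tau=[+b,+a,+a,+a,-b]$, and let
$N$ use the two copies of $\langle+a,+a\rangle$ in the opposite order. The
three occurrences of $a$ form a long cycle that no black set touches. Thus
$\dist(M,N)=\infty$, although $d(\pi,\tau)=0$. This is also a counterexample
to Theorem~5.3 and Algorithm~2 in the February 2023 version of \cite{Tong},
which permit any bijection between equal adjacencies. Our criterion involves
no such choice.

Identify each letter with its set of positions in $\pi$, so that any set of
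letters has components. A letter is {\em frozen} if it lies in a white
component of the set of all letters. All occurrences of a frozen letter $a$
have the same sign. Number them $1,2,\dots$ from left to right if the sign is
$+$, and from right to left if it is $-$. Replace the $k$th one by a new
letter $a_k$, keeping its sign. Doing this for every frozen letter gives a
chromosome $\widehat\pi$.

\begin{theorem}\label{criterion}
$d(\pi,\tau)<\infty$ if and only if $\A[\widehat\pi]=\A[\widehat\tau]$.
\end{theorem}
\begin{proof}
$(\Rightarrow)$ Let one symmetric reversal turn $\pi$ into $\pi'$. It acts on
a letter that is not frozen. By Lemma~\ref{invariant}, $\pi$ and $\pi'$ have
the same frozen letters, and the occurrences of each are all inside or all
outside the reversed segment. If they are inside, both their order and their
sign change. In either case each occurrence keeps its number. So the same
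symmetric reversal turns $\widehat\pi$ into $\widehat{\pi'}$, and these have
the same adjacencies by Lemma~\ref{tours}.

$(\Leftarrow)$ Let $N$ be a tour of $\widehat\pi$ spelling $\widehat\tau$. The
letter of a long cycle occurs at least twice in $\widehat\pi$, so it lies in a
black component of the letters of $\pi$. The renaming does not affect that
component. By Lemma~\ref{union}(b), the set of all links of $\widehat\pi$ is
sufficient. Lemma~\ref{upper} gives a scenario from $\widehat\pi$ to
$\widehat\tau$, and erasing the numbers gives one from $\pi$ to $\tau$.
\end{proof}

For instance, $[+b,+a,+1,+a,+2,+a,-b]$ and $[+b,+a,+2,+a,+1,+a,-b]$ have the
same adjacencies. But $a$ is frozen, and only the first contains
$\langle+a_1,+1\rangle$ after numbering. So their distance is infinite.

The touching graph may have $\Theta(n^2)$ edges. We avoid building it by a
stack scan of the kind used by Bader {\em et al.} \cite{BMY}.

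\begin{lemma}\label{stack}
The components of a partition of $\{1,\dots,n\}$ can be found in $O(n)$ time.
\end{lemma}
\begin{proof}
Compute the first and last position of every class. We keep a stack of groups
of classes. Each group is a linked list, stored with the first and last
position of its union. For $i=1,\dots,n$, let $B$ be the class of $i$ and do
the following.
\begin{enumerate}
\item If $i=\min B$, push the group $\{B\}$. Otherwise, while the top group
starts after $\min B$, merge it into the group below.
\item If the top group ends at $i$, pop and output it.
\end{enumerate}
There are $O(n)$ operations, each taking constant time.

We show by induction that three statements hold before step $i$. Every group
on the stack is connected and ends at $i$ or later. Its scanned positions
precede the start of the group above it. Every group already output is a
component.

If $i\ne\min B$, then $B$ is on the stack, and the groups starting after
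$\min B$ are exactly those above the group of $B$. Each of them starts between
$\min B$ and $i$, and ends after $i$. Its union thus crosses $B$, and the
merged group is connected by Lemma~\ref{union}(a). In both cases $i$ now
belongs to the top group. If that group ends at $i$, then no position between
its start and $i$ belongs to a lower group or to a class not yet seen. So it
touches none of those classes. It touches no earlier output either, and hence
is a component.
\end{proof}

\begin{algorithm}[ht]
\caption{Deciding SSR}\label{alg:decide}
\textbf{Input:} Related chromosomes $\pi$ and $\tau$.\\
\textbf{Output:} Whether $d(\pi,\tau)<\infty$.
\begin{algorithmic}[1]
\FOR{$\sigma\in\{\pi,\tau\}$}
\STATE Find the components of the letters of $\sigma$ (Lemma~\ref{stack}).
\STATE Number the occurrences of the frozen letters to get $\widehat\sigma$.
\ENDFOR
\STATE Return YES if $\A[\widehat\pi]=\A[\widehat\tau]$, and NO otherwise.
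\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{linear}
Algorithm~\ref{alg:decide} solves SSR in $O(n)$ time, for arbitrary
duplication numbers.
\end{theorem}
\begin{proof}
Correctness is Theorem~\ref{criterion}. A stable radix sort lists the
positions of every letter in order. Lemma~\ref{stack} gives the components,
and scanning the lists gives their colors and the numbers. The new letters are
pairs of polynomially bounded integers, so the last test takes $O(n)$ time by
Lemma~\ref{tours}.
\end{proof}

\section{A $(\ln4+\varepsilon)$-Approximation for Two Cases of SMSR}

From now on we assume $d=d(\pi,\tau)<\infty$. We first show that finding
$\lambda(N)$ is a Steiner tree problem. Let $t(N)$ be the number of white
components of the family of long cycles of $N$.

\begin{lemma}\label{two}
$\delta(N)\ge2t(N)$.
\end{lemma}
\begin{proof}
Each component contributes at least 2 to $\sum_C(|C|-1)$, unless it is a
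single cycle $\{i,j\}$ with $i<j$. Suppose such a component is white. Then
$r_il_j\in N$, and no cycle crosses $\{i,j\}$. So no green edge and no edge of
$N$ leaves the node set $\{r_i,l_{i+1},r_{i+1},\dots,l_j\}$. This is
impossible for a tour.
\end{proof}

We use three known algorithms for finding a tree with the fewest edges that
spans $k$ given terminals of a graph: the classical 2-approximation by a
minimum spanning tree, the polynomial time $(\ln4+\varepsilon)$-approximation
of Byrka {\em et al.} for fixed $\varepsilon>0$ \cite{BGRS}, and the exact
algorithm of Bj\"orklund {\em et al.}, whose running time is $2^k$ times a
polynomial \cite{BHKK}.

\begin{lemma}\label{steiner}
Let $\dist(M,N)<\infty$. One can build in polynomial time a Steiner tree
instance with $t(N)+1$ terminals, such that any $\alpha$-approximate solution
yields in polynomial time at most $\alpha\dist(M,N)$ switches turning $M$ into
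$N$.
\end{lemma}
\begin{proof}
Take the touching graph of all long cycles and all links, and add a vertex $z$
adjacent to every black one. Omitting the cycles of size one is harmless,
since the sets touching such a cycle also touch one another. So $L$ is
sufficient exactly when each long cycle has a path to $z$ through long cycles
and links of $L$.

Contract each connected component of the subgraph induced by $z$ and the long
cycles, and make the resulting $t+1$ vertices terminals, where $t=t(N)$. A
Steiner tree with $s$ nonterminals has $t+s$ edges, and its nonterminals form
a sufficient set. Conversely, every sufficient set contains the nonterminals
of a Steiner tree. The optimum is therefore $t+\lambda(N)$. By
Lemma~\ref{upper}, an $\alpha$-approximate tree gives at most
\[
\delta(N)-2t+2\alpha\bigl(t+\lambda(N)\bigr)
\le\alpha\bigl(\delta(N)+2\lambda(N)\bigr)=\alpha\dist(M,N)
\]
switches. The inequality uses Lemma~\ref{two}.
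\end{proof}

It remains to choose $N$. Call $\pi$ {\em strictly simple} if no adjacency
occurs twice and none has the form $\langle x,-x\rangle$. This holds, whatever
the duplication number, if any two consecutive repeats have a gene between
them. The deletion step in the next proof is that of \cite[Lemma~3.1]{Tong};
we check that it preserves the distance.

\begin{lemma}\label{unique}
If $\pi$ is strictly simple or $dp[\pi]\le2$, then after a polynomial time
reduction that preserves scenarios and their lengths, one can find a tour $N$
spelling $\tau$ with $\dist(M,N)=d$.
\end{lemma}
\begin{proof}
If $\pi$ is strictly simple, $\tau$ determines the order and direction of all
green edges. So only one tour spells $\tau$.

Let $dp[\pi]\le2$, and suppose $\langle x,y\rangle$ occurs twice. Then
$|x|\ne|y|$, and all occurrences of these letters in $\pi$ and $\tau$ lie in
substrings $[x,y]$ or $[-y,-x]$. This remains true along any scenario. A
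symmetric reversal on $|y|$ is possible exactly when one on $|x|$ is, and the
two have the same effect. Deleting the letter $|y|$, which can be undone by
substituting $[x,y]$ for $x$ and $[-y,-x]$ for $-x$, thus preserves scenarios
and their lengths. Repeat until no adjacency occurs twice.

Now the tours spelling $\tau$ differ only in the directions of the green edges
of the form $\langle x,-x\rangle$. Changing one such direction exchanges the
two possible matchings on the four nodes of $|x|$, and nothing else. So
exactly one tour $N$ spelling $\tau$ agrees with $M$ on all such letters. The
two occurrences of such a letter are always adjacent, and a reversal on them
does not change the string. A shortest scenario never uses one, and therefore
ends in $N$.
\end{proof}

\begin{theorem}\label{ln4}
For chromosomes that are strictly simple or have duplication number 2, SMSR
has a polynomial time $(\ln4+\varepsilon)$-approximation for each fixed
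$\varepsilon>0$. It can be solved exactly in $2^{d/2}n^{O(1)}$ time.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{steiner} to the tour of Lemma~\ref{unique}. For the exact
algorithm, note that $t(N)\le\delta(N)/2\le d/2$.
\end{proof}

In the {\em 2-balanced} case of \cite{Tong}, no adjacency is repeated, and
each repeat occurs in $\tau$ exactly once with each sign.

\begin{corollary}
In the 2-balanced case, $d$ can be computed in $O(n)$ time, and a shortest
scenario in $O(n\log^2n/\log\log n)$ time.
\end{corollary}
\begin{proof}
Scenarios can be run backwards, so exchange $\pi$ and $\tau$. No deletion is
needed in Lemma~\ref{unique}, so Lemma~\ref{tours} gives $N$ in $O(n)$ time.
All long cycles are black, and hence $d=\delta(N)$. Each reversal in a
shortest sorting of the signed permutation described after Theorem~\ref{hp}
must then split a cycle, and so is a switch. The algorithm of \cite{DGS} finds
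such a sorting within the stated time.
\end{proof}

\section{An $O(\log n)$-Approximation for the General Case}

A {\em common partition} of size $k$ cuts $\pi$ into blocks $B_1,\dots,B_k$
such that $\tau$ is a concatenation of $\pm B_1,\dots,\pm B_k$ in some order.
Let $\kappa$ be the least size of a common partition. Any $s$ reversals,
symmetric or not, that turn $\pi$ into $\tau$ make at most $2s$ cuts, and so
give a common partition of size at most $2s+1$. In particular,
$\kappa\le2d+1$.

A small common partition gives a tour with small $\delta$. The difficulty is
that $\lambda$ may still be large or infinite, as in the example of Section~4.
We first show that a simple repair of the tour controls $\lambda$ as well, and
then show how to find a small common partition.

Let $\supp(N)$ be the set of letters that have a long cycle in $N$. For a set
$K$ of letters, let $N^K$ be the matching that agrees with $M$ on $K$ and with
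$N$ elsewhere. A tour $N$ spelling $\tau$ is {\em reduced} if there is no
component $K$ of $\supp(N)$ for which $N^K$ is a tour spelling $\tau$. As in
Section~4, a letter stands here for the set of all its positions in $\pi$.

\begin{lemma}\label{reduce}
From a common partition of size $k$, one can compute in polynomial time a
reduced tour $N$ spelling $\tau$ with $\delta(N)\le2k$.
\end{lemma}
\begin{proof}
Assign the adjacencies inside the blocks of $\tau$ to the corresponding green
edges, in the directions given by the partition. Since $\A[\pi]=\A[\tau]$,
this extends to a full assignment as in Lemma~\ref{tours}. In the resulting
tour, every position that is not an end of its block is a cycle by itself. So
$\delta\le2k$. While the tour is not reduced, replace it by a tour $N^K$ that
witnesses this. Each replacement decreases $\delta$.
\end{proof}

\begin{lemma}\label{reset}
Let $N$ and $N^*$ be tours spelling $\tau$, and let $T$ be a set of letters
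containing $\supp(N)\cup\supp(N^*)$. If $K$ is a white component of $T$
disjoint from $\supp(N^*)$, then $N^K$ is a tour spelling $\tau$.
\end{lemma}
\begin{proof}
Let $p_1<\dots<p_m$ be the positions of the letters of $K$. For $1\le s<m$,
the nodes from $r_{p_s}$ to $l_{p_{s+1}}$, in the order of $\pi$, form the
$s$th {\em inner gap}. All other nodes form the {\em outer gap}. By
Lemma~\ref{union}(a), each letter of $T\setminus K$ occurs in only one gap.
Outside $T$, both tours agree with $M$.

For $Q\in\{N,N^*\}$, delete the $Q$-edges with letters in $K$ from the path of
$Q$. This leaves $m+1$ paths, each contained in a gap. Their ends are $r_0$,
$l_{n+1}$ and the nodes of $K$. So the $s$th inner gap is covered by a single
path $P^Q_s$, which we direct from $r_{p_s}$ to $l_{p_{s+1}}$. The outer gap
is covered by the first and last paths, which join $\{r_0,l_{n+1}\}$ to
$\{l_{p_1},r_{p_m}\}$. In the order and direction of $Q$, the $m+1$ paths
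spell the $m+1$ possibly empty pieces into which the occurrences of $K$ cut
$\tau$.

Since $K$ is white, the label of a node of $K$ determines whether it is a left
or a right node in $\pi$. Thus $\tau$ determines whether the first path ends
at $l_{p_1}$ or at $r_{p_m}$. The outer paths for $N$ and $N^*$ therefore have
the same ends and spell the same strings. For the same reason, $\tau$
determines for each middle piece whether the directed path that spells it is
traversed forwards or backwards.

Consider the $s$th inner gap. If no letter of $T\setminus K$ occurs in it,
then $P^N_s=P^{N^*}_s$. Otherwise let $a$ be such a letter. It occurs in no
other gap, so exactly one piece of $\tau$ contains it. Both $P^N_s$ and
$P^{N^*}_s$ correspond to this piece, and in the same direction. In either
case the two directed paths spell the same string.

Joining the paths for $N$ by the $M$-edges of $K$ gives $N^K$. Joining the
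paths for $N^*$ by the same edges gives $N^*$. Corresponding paths have the
same ends and spell the same strings, so $N^K$ is a tour spelling $\tau$.
\end{proof}

\begin{lemma}\label{reduced}
Every reduced tour $N$ spelling $\tau$ has $\dist(M,N)\le9\delta(N)+6d$.
\end{lemma}
\begin{proof}
Write $\delta=\delta(N)$. Fix a shortest scenario, let $N^*$ be its final
tour, and let $S$ be the set of letters on which it acts. Then
$\supp(N^*)\subseteq S$ and $|S|\le d$. Apply Lemma~\ref{invariant} to the
partition whose classes are the letters of $S$ and the remaining single
occurrences. Each letter of $S$ is black when it is used, so all components of
$S$ are black in $\pi$.

Let $T=S\cup\supp(N)$. There are at most $\delta$ long cycles, so
$|T|\le d+\delta$. A white component of $T$ would be disjoint from $S$, and
would thus be a component of $\supp(N)$. By Lemma~\ref{reset}, $N$ would not
be reduced. Hence all components of $T$ are black.

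Choose a spanning tree of each component of $T$. For each tree edge, mark four
positions that witness the crossing. For each tree, mark two opposite
occurrences of one of its letters. Finally, mark one position of each long
cycle. There are at most $4|T|+\delta$ marks, and each letter of $T$ has at
least one. For each letter of $T$, join its consecutive marks by links. This
uses at most $3|T|+\delta\le3d+4\delta$ links.

The sets of marks of the individual letters form black components, and each
long cycle meets one of these sets. By Lemma~\ref{union}(b), the links are
sufficient. Theorem~\ref{formula} gives
$\dist(M,N)\le\delta+2(3d+4\delta)$.
\end{proof}

\begin{theorem}\label{transfer}
From a common partition of size $k$, one can compute in polynomial time a
scenario from $\pi$ to $\tau$ of length at most $36k+12d$.
\end{theorem}
\begin{proof}
Lemmas~\ref{reduce} and~\ref{reduced} give a tour $N$ spelling $\tau$ with
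$\dist(M,N)\le18k+6d$. Apply Lemma~\ref{steiner} with $\alpha=2$.
\end{proof}

To find a common partition, we follow the plan of Cormode and Muthukrishnan
\cite{CM}: parse both strings hierarchically and compare the numbers of
symbols at each level. For the parsing we use Je\.z's recompression \cite{Jez}
with random choices, as in data structures for dynamic strings
\cite{MSU,GKKLS}. The random choices avoid the factor $\log^*n$. We adapt the
parsing so that it commutes with reversal.

\begin{lemma}\label{partition}
For related signed strings of length $n\ge2$, a common partition of expected
size $O(\kappa\log n)$ can be computed in randomized polynomial time.
\end{lemma}
\begin{proof}
{\em Parsing.} A {\em step} rewrites both strings. It declares some
adjacencies to be glued, and a {\em stretch} is a maximal substring in which
all adjacencies are glued. For each pair $\{W,-W\}$ with $W\ne-W$, take a new
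letter $u$, and replace the stretches equal to $W$ by $+u$ and those equal to
$-W$ by $-u$. Here $+u$ {\em expands} to $W$. For each string $W=-W$, write
$W=[V,-V]$, take a new letter $u$ with $+u$ expanding to $V$, and replace the
stretches equal to $W$ by $[+u,-u]$. In both cases, if $+u$ expands to $U$,
then $-u$ expands to $-U$.

A {\em round} consists of three steps, with the following rules.
\begin{enumerate}
\item Glue all adjacencies $\langle x,x\rangle$.
\item Glue all adjacencies $\langle x,-x\rangle$.
\item Independently for each letter, choose its head or its tail with equal
probability. Glue $\langle x,y\rangle$ if $|x|\ne|y|$ and the two ends that
meet there were both chosen.
\end{enumerate}
Every step commutes with reversal, and replaces a stretch by at most two
symbols without making it longer. Stretches in step~3 have length at most two.

After step~1, neighboring symbols are different. So the stretches of step~2
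are the maximal substrings with a single letter, and after step~2 no three
consecutive symbols have the same letter. Any $m$ consecutive symbols then
contain at least $m/2-1$ adjacencies between different letters. Each of these
is glued in step~3 with probability $1/4$, which saves one symbol.

Consequently a round reduces the total length $m$ of the two strings to at
most $7m/8+1/2$ in expectation. We run $R=\lceil\log_{8/7}(2n)\rceil$ rounds,
after which the expected total length is at most 5.

{\em Comparing the levels.} Let $D_\ell$ be the sum, over all letters, of the
absolute difference between their numbers of occurrences in the two strings
after $\ell$ steps. Then $D_0=0$. We claim that
$\mathbb{E}[D_\ell]\le200\kappa$ for all $\ell$.

For the analysis, keep at most $\kappa$ disjoint substrings of the first
string, called {\em cores}, with disjoint, possibly reversed copies in the
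second. Initially these are the blocks of a minimum common partition. Call all
other symbols {\em loose}, and let $g$ be their number in both strings
together. Initially $g=0$, and at every level $D_\ell\le g$.

In a step, the stretches that lie in a core and contain neither of its end
symbols are the same in both copies. Their image is the new core, which we
discard if it is empty. At most $4\kappa$ stretches contain an end symbol of a
core or of its copy. All remaining stretches consist of loose symbols. So each
step increases $g$ by at most $8\kappa$. The loose symbols form at most
$2\kappa+2$ intervals, so the expected value of $g$ after step~3, given its
value before, is at most
\[
g+8\kappa-\tfrac14\bigl(g/2-2\kappa-2\bigr)\le\tfrac78g+9\kappa .
\]
Over a whole round the bound is
$\frac78(g+16\kappa)+9\kappa=\frac78g+23\kappa$. By induction,
$\mathbb{E}[g]\le184\kappa$ between rounds, and $\mathbb{E}[g]\le200\kappa$ at
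every level.

{\em Building the partition.} We undo the steps from last to first. We
maintain disjoint pairs of matched blocks, equal up to reversal, such that no
letter has unmatched occurrences in both strings. At level $\ell$, exactly
$D_\ell$ symbols are then unmatched. At the last level we get this by matching
single symbols greedily.

To pass from level $\ell$ to level $\ell-1$, expand all symbols. Matched
blocks stay matched, and each unmatched symbol becomes a {\em piece}. If the
step was of type~3, cut the pieces into single symbols and match these
greedily. This adds at most $2D_\ell$ pairs.

Otherwise all pieces are runs $[x,x,\dots]$, or all are alternating strings
$[x,-x,\dots]$. While the two strings have pieces with the same letter, match
the shorter piece with an equally long prefix of the other, whose remainder
stays a piece. Two runs with the same letter and length are equal up to
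reversal. So are two such alternating strings of odd length. For even length,
split off the first symbol of each and use two pairs. Each operation removes a
piece, so again at most $2D_\ell$ pairs are added.

At level 0 nothing is unmatched. The expected number of pairs is at most
$5+2\sum_{\ell=1}^{3R}\mathbb{E}[D_\ell]=O(\kappa\log n)$.
\end{proof}

\begin{algorithm}[ht]
\caption{Approximating SMSR}\label{alg:approx}
\textbf{Input:} Chromosomes $\pi\ne\tau$ accepted by
Algorithm~\ref{alg:decide}.\\
\textbf{Output:} A scenario from $\pi$ to $\tau$.
\begin{algorithmic}[1]
\STATE Compute a common partition (Lemma~\ref{partition}).
\STATE Convert it into a reduced tour $N$ (Lemma~\ref{reduce}).
\STATE Find a sufficient set $L$ from a 2-approximate Steiner tree
(Lemma~\ref{steiner}).
\STATE Return the scenario obtained from $N$ and $L$ (Lemma~\ref{upper}).
\end{algorithmic}
\end{algorithm}

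\begin{theorem}\label{general}
Algorithm~\ref{alg:approx} runs in polynomial time and always returns a
scenario from $\pi$ to $\tau$. Its expected length is $O(d\log n)$. SMSR also
has a deterministic polynomial time $O(dp[\pi])$-approximation.
\end{theorem}
\begin{proof}
Since $d\ge1$, we have $\kappa\le3d$. The first claims follow from
Lemma~\ref{partition} and Theorem~\ref{transfer}. For the last one, replace
line~1 by the algorithm of Kolman and Wale\'n \cite{KW}. For signed strings
with at most $q$ occurrences of each letter, it finds a common partition of
size $O(q\kappa)$.
\end{proof}

\section{Hardness Results for SMSR}

We first show that the ratio in Theorem~\ref{ln4} cannot be made arbitrarily
close to 1 unless $\mathrm{P}=\mathrm{NP}$.

\begin{definition}
In the \textbf{Cycle Augmentation} problem, we are given a cycle on the
vertices $1,\dots,m$ and a set $F$ of further edges, called chords. The task
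is to find a smallest $F'\subseteq F$ whose addition makes the cycle
3-edge-connected.
\end{definition}

G\'alvez {\em et al.} proved that this problem is APX-hard \cite{GGJS}.

\begin{theorem}
SMSR is APX-hard, even if the duplication number is 2 and consecutive repeats
are separated by genes.
\end{theorem}
\begin{proof}
Take a feasible instance of Cycle Augmentation with optimum $k$. Every vertex
needs a chord, so $k\ge m/2$.

A set $F'$ is feasible exactly when every nonempty proper arc of the cycle is
left by a chord of $F'$. This is equivalent to saying that the family of the
sets $\{1\},\dots,\{m\}$ and the chords of $F'$ is connected under touching.
Indeed, if no chord leaves such an arc, then no set inside it touches a set
outside it. Conversely, if the family is disconnected and $Z$ is the union of
one component, then $Z$ has a nonempty arc, and no chord leaves it.

Take a repeat $e_f$ for each $f\in F$, and repeats $p_v,q_v$ and genes
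$g_v,g'_v$ for each vertex $v$. Let $W_v$ list the symbols $+e_f$ for the
chords $f$ at $v$, with new genes before, between and after them. Put
\begin{align*}
\pi_1&=[+p_1,+g_1,+q_1,W_1,-q_1,+g'_1,-p_1],\\
\tau_1&=[+p_1,-g'_1,+q_1,W_1,-q_1,-g_1,-p_1],\\
\pi_v&=[+p_v,+g_v,+q_v,W_v,+p_v,+g'_v,+q_v]\qquad(v\ge2),\\
\tau_v&=[+p_v,+g'_v,+q_v,W_v,+p_v,+g_v,+q_v]\qquad(v\ge2).
\end{align*}
Form $\pi$ from $\pi_1,\dots,\pi_m$ and $\tau$ from $\tau_1,\dots,\tau_m$,
with the same new genes before, between and after the blocks. Enclose both in
a new inverted pair, as required in \cite{Tong}.

The chromosomes are strictly simple and have the same adjacencies, so a unique
tour $N$ spells $\tau$. Comparing the neighbors of the occurrences shows that
its long cycles are exactly the position sets of the letters $p_v$ and $q_v$.
Thus $\delta(N)=2m$, and the black cycles are $p_1$ and $q_1$.

Only the links $e_f$ matter for sufficiency. The link of the enclosing pair
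touches no other link and no long cycle, and the remaining links are cycles
already. The link $e_f$ crosses both $p_v$ and $q_v$ if $v\in f$, and neither
otherwise. For disjoint chords $f,f'$, the links $e_f,e_{f'}$ cross exactly
when the chords do. Cycles of different vertices do not cross. It follows that
$\{e_f:f\in F'\}$ is sufficient exactly when the family above is connected. By
Theorem~\ref{formula}, $d=2m+2k$.

By Lemma~\ref{lower}, a scenario of length at most $(1+\varepsilon)d$ yields a
feasible set of at most $k+\varepsilon(m+k)\le(1+3\varepsilon)k$ chords. So
the reduction preserves approximation.
\end{proof}

With Theorem~\ref{general}, this shows that SMSR is APX-complete for every
fixed bound $q\ge2$ on the duplication number. Without such a bound, it is
tied to an older problem.

\begin{theorem}\label{equiv}
Sorting signed strings by unrestricted reversals reduces to SMSR, with the
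same optimum and a linear increase in length. Conversely, a polynomial time
$\alpha$-approximation for that problem gives a polynomial time
$O(\alpha)$-approximation for SMSR.
\end{theorem}
\begin{proof}
Let $a$ be a new letter and $S=[+a,-a]$. Map $X=[x_1,\dots,x_n]$ to
$\phi(X)=[S,x_1,S,\dots,x_n,S]$. A reversal of $[x_i,\dots,x_j]$ is simulated
by one symmetric reversal, from the $+a$ in the copy of $S$ before $x_i$ to
the $-a$ in the copy after $x_j$. Conversely, since $S=-S$, every symmetric
reversal turns $\phi(X)$ into some $\phi(X')$, where $X'$ equals $X$ or is one
reversal away from it. The same is true if an enclosing inverted pair is
added. This proves the first claim.

For the second, let $\pi\ne\tau$. Their unrestricted reversal distance is at
most $d$. An $\alpha$-approximation thus gives a common partition of size at
most $2\alpha d+1\le3\alpha d$. Theorem~\ref{transfer} turns it into a
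scenario of length at most $(108\alpha+12)d$.
\end{proof}

\section{Concluding Remarks}

Reachability under symmetric reversals has a complete invariant that can be
computed in linear time. Finding a shortest scenario is APX-complete for each
fixed duplication number $q\ge2$, and has a randomized logarithmic
approximation in general. By Theorem~\ref{equiv}, a constant ratio for all
inputs exists if and only if one exists for the reversal distance of signed
strings.

We do not know whether the Steiner tree instances of Lemma~\ref{steiner} are
easier to approximate than general ones. It also remains open whether
Lemma~\ref{partition} can be derandomized without loss, and whether SMSR is
fixed-parameter tractable in $d$ on unrestricted chromosomes.

\end{document}
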